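\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dom}{\mathrm{dom}}
\newcommand{\coll}{\mathrm{Coll}}
\newcommand{\rs}{{\restriction}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\title{Right triangles without Vitali sets\footnote{2020 AMS subject classification 03E25, 03E35, 03E50, 05C15.}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
From an inaccessible cardinal we build a model of ZF+DC in which the plane has a countable coloring with no monochromatic right triangle, yet there is no Vitali set and no uncountable sequence of distinct reals. In ZFC, the existence of such a coloring is equivalent to the Continuum Hypothesis. The inaccessible cardinal is necessary.
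\end{abstract}

\section{Introduction}

The Continuum Hypothesis (CH) has several classical reformulations in terms of countable partitions of the plane. Sierpi\'nski \cite{sierpinski} showed that in ZFC it is equivalent to the following statement.
\begin{itemize}
\item[(S)] There are functions $f_n\colon\R\to\R$ for $n\in\omega$ such that for all reals $x,y$ there is $n$ with $y=f_n(x)$ or $x=f_n(y)$.
\end{itemize}
Erd\H os and Komj\'ath \cite{ek} found that CH is also equivalent to the countable chromatic number of the hypergraph of right triangles in $\R^2$; a complete construction of the coloring is due to Bursics and Komj\'ath \cite{bk}. Such a coloring yields (S) in ZF. Schmerl \cite{schmerl} placed results of this kind in a general theory of algebraic hypergraphs.

Zapletal has been measuring how much choice these colorings require. He showed that in ZF+DC no Vitali set is obtained from colorings of algebraic graphs without perfect cliques \cite{z:ngraphs}, or of equilateral triangles in the plane \cite{z:vitali}. In \cite{z:equilateral} he separated equilateral triangles from isosceles ones and raised the Vitali question for algebraic hypergraphs in general. The hypergraphs tied to CH present a special difficulty. Rectangles can be colored in balanced extensions of the Solovay model \cite{z:krull}. However, colorings of rectangles and of right triangles have strong consequences in ZF; the latter, for example, give a countable-to-one map from $\R$ to $\omega_1$. Whether a Vitali set is among these consequences was left open in \cite[Section 6]{z:vitali}. We answer both questions.

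\begin{theorem}\label{main}
The following theories are equiconsistent:
\begin{enumerate}
\item ZFC + there is an inaccessible cardinal;
\item ZF + DC + the hypergraph of right triangles in $\R^2$ has countable chromatic number + there is no Vitali set.
\end{enumerate}
In the model constructed for (2), there is no injection from $\omega_1$ to $\R$, and the hypergraph of rectangles in $\R^d$ has countable chromatic number for every $d\geq2$.
\end{theorem}

\noindent In particular, neither the equivalence of Sierpi\'nski nor that of Erd\H os and Komj\'ath is provable in ZF+DC, when CH is read as $|\R|=\aleph_1$. The second theorem identifies a fragment of choice which restores both.

\begin{theorem}\label{second}
(ZF) $|\R|=\aleph_1$ if and only if (S) holds and some set meets every Turing degree in exactly one point. The same is true with the countable chromatic number of right triangles in $\R^2$ in place of (S).
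\end{theorem}

\noindent Two natural problems remain.

\begin{question}
Does Theorem~\ref{main} hold for right triangles in $\R^3$? Can all algebraic hypergraphs of arity three without perfect cliques be colored in the absence of a Vitali set?
\end{question}

\begin{question}
In ZF+DC, do (S) and the existence of a Vitali set imply $|\R|=\aleph_1$?
\end{question}

Under (S), one of any two reals is definable from the other and the functions $f_n$. This is at odds with the amalgamation over mutually generic extensions which underlies balanced forcing \cite{lz}, so we use a different construction. We collapse cardinals one after another, remembering each collapse only up to finite changes. Between the collapses, we add generic filters for all definable countable posets which cannot make a new real definable. The result is a model with a forcing axiom that produces \emph{definable} filters, and the coloring is derived from this axiom.

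Section~\ref{geometry} contains the geometry. Section~\ref{iteration} builds the model and proves the forcing axiom, Proposition~\ref{axiom}. Section~\ref{finite} shows that in the model, finite definable sets have definable elements. Section~\ref{coloring} constructs the colorings, and Section~\ref{independence} proves the two theorems.

Several ingredients have precedents. Remembering a generic object modulo finite changes goes back to Feferman \cite{feferman}; for definable countable sets without definable elements see also \cite{kl}. Lists of colors attached to lines and circles come from \cite{ek,bk}. Remainder graphs, Ramsey arguments for finite coloring posets, and Noetherian topologies are used in \cite{z:vitali,z:ngraphs}. Proposition~\ref{neumann} is a form of Neumann's lemma \cite{neumann}. For standard facts on forcing and ordinal definability we refer to \cite{jech}. All triangles and rectangles are nondegenerate, and all colorings have countably many colors.

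\section{Algebraic geometry}\label{geometry}

Fix a real closed field $K\subset\R$. A \emph{curve} is a line or a circle in the plane. A point or a curve is \emph{old} if it is defined over $K$, and \emph{new} otherwise. Two distinct curves defined over a real closed field meet in at most two points, and these are defined over that field. So a new point lies on at most one old curve, which we call its \emph{parent}.

\begin{definition}
An ordered pair $(y,y')$ of distinct new points is \emph{anchored} if the perpendicular to $yy'$ at $y$ is a new line containing an old point. This old point is unique and is denoted by $x(y,y')$. An anchored pair is \emph{exceptional} if the parents of $y,y'$ are distinct circles $C,C'$, the point $x(y,y')$ lies on $C$, and its antipode on $C$ lies on $C'$.
\end{definition}

\begin{proposition}\label{clique}
Let $y_u$ for $u\in\omega$ be distinct new points, no three collinear and no four concyclic, such that all ordered pairs of them are anchored. Then one of the pairs is exceptional.
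\end{proposition}

\begin{proof}
Identify the plane with $\mathbb C$, so that the old points form the algebraically closed field $k=K(i)$. For $u\neq v$ write
\[x_{uv}=x(y_u,y_v),\qquad a_{uv}=\frac{x_{vu}-x_{uv}}2,\qquad \tau_{uv}=\tau_{vu}=\frac{y_v-y_u}{\bar y_v-\bar y_u}.\]
Perpendicularity says that
\begin{equation}\label{e1}
y_u-x_{uv}=-\tau_{uv}(\bar y_u-\bar x_{uv}).
\end{equation}
Subtracting this from the same equation for $(v,u)$ gives
\begin{equation}\label{e2}
y_v-y_u=a_{uv}+\bar a_{uv}\tau_{uv},\qquad \bar y_v-\bar y_u=\bar a_{uv}+a_{uv}/\tau_{uv}.
\end{equation}
In particular $a_{uv}\neq0$, and all these numbers belong to the function field $k(y_0,\bar y_0)$. View them as rational functions on a smooth projective model of this field over $k$; zeros and poles will be prime divisors. Let $\Sigma$ be the finite set of poles of $y_0$ and $\bar y_0$. As no three points are collinear, the numbers $\tau_{0v}$ for $v\geq1$ are pairwise distinct, and so are the numbers $x_{0v}$.

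Suppose that $v\geq1$ and $y_v$ has a pole $P\notin\Sigma$. By (\ref{e1}) and (\ref{e2}), $P$ is a zero of $\bar y_0-\bar x_{0v}$. Hence it is not a pole of $y_u$ for any $u\neq v$. By (\ref{e2}), $\tau_{uv}$ has a pole at $P$ and $y_v/\tau_{uv}$ has the value $\bar a_{uv}$ there. By (\ref{e1}) for $(v,u)$, the value of $\bar y_v$ at $P$ is
\[\bar x_{vu}-\bar a_{uv}=(\bar x_{uv}+\bar x_{vu})/2.\]
Thus the midpoint of $x_{uv}$ and $x_{vu}$ does not depend on $u$. This midpoint is equidistant from $y_u$ and $y_v$, so four such indices $v$ would give four concyclic points. The same reasoning applies to the poles of $\bar y_v$.

By (\ref{e2}), it follows that for all but finitely many $v$, all zeros and poles of $\tau_{0v}$ are in $\Sigma$. At each $P\in\Sigma$, the order of $y_0-x$ is the same for all but at most one $x\in k$, and likewise for $\bar y_0-\bar x$. By (\ref{e1}), there are therefore $v\neq w$ such that $\tau_{0v}$ and $\tau_{0w}$ have the same divisor. Their ratio belongs to $k\setminus\{1\}$. So the lines $y_0x_{0v}$ and $y_0x_{0w}$ meet at a nonzero angle with cotangent in $K$, and the circle $C$ through $y_0,x_{0v},x_{0w}$ is old.

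Let $o$ be the center of $C$, and write $x_{0v}=o+s$ and $a=a_{0v}$. As $|y_0-o|=|s|$, equation (\ref{e1}) gives $y_0=o+\bar s\tau_{0v}$. Hence $y_v=(o+a)+(\bar s+\bar a)\tau_{0v}$. Since $|\tau_{0v}|=1$, the parent of $y_v$ is the circle with center $o+a\neq o$ and radius $|s+a|$. It contains $o-s$, so $(y_0,y_v)$ is exceptional.
\end{proof}

\begin{definition}
Let $A$ be a set of old points and $X$ a set of new points. The \emph{remainder graph} connects $y,y'\in X$ if $\{x,y,y'\}$ is a right triangle for some $x\in A$. The pair $(A,X)$ is \emph{tame} if
\begin{enumerate}
\item[(T1)] no two points of $X$ have perpendicular lines as parents;
\item[(T2)] if $x\in A$ and $y,y'\in X$ form a triangle with the right angle at $y$, then $(y,y')$ is anchored and not exceptional;
\item[(T3)] if the parent of some point of $X$ is a circle, then $A$ meets every line in a finite set.
\end{enumerate}
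\end{definition}

\noindent For the rest of the section, fix a tame pair $(A,X)$ and a real closed field $F$ with $K\subseteq F\subseteq\R$. Put $T_F=X\cap F^2$. Edges and neighbors refer to the remainder graph.

\begin{proposition}\label{neighbors}
If $y'\in X\setminus T_F$, then the neighbors of $y'$ in $T_F$ are covered by two new curves.
\end{proposition}

\begin{proof}
There is at most one curve $C$ over $F$ containing $y'$. Let $y\in T_F$ be a neighbor, with third vertex $x\in A$. If the right angle is at $y$, then $C$ is the perpendicular to $xy$ at $y$. If it is at $y'$, then $C$ is the circle with diameter $xy$. In both cases $y\in C$, and $C$ is new because $y$ can be constructed from $x$ and $C$.

If the right angle is at $x$, then $C$ is the line $xy'$. Of the lines $xy$ and $xy'$ either both or none are old, so both are new by (T1). Then $x$ is the only old point of $C$, and the new line $xy$ is determined by $C$.
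\end{proof}

The remainder graph is defined by a quantifier over old points. The following device turns such quantifiers into algebraic conditions. The fourth tensor power of $F$ over $K$ is a domain, since it embeds into the fourth tensor power of $F(i)$ over the algebraically closed field $K(i)$. Let $\hat F$ be its field of fractions, with the four canonical embeddings $\sigma_j\colon F\to\hat F$.

Call a subset of $T_F$, or of $T_F\times T_F$, \emph{closed} if it is given by polynomial equations over $\hat F$ in the $\sigma_j$-images of the coordinates. These are Noetherian topologies. Singletons are closed, and so are traces of curves over $F$. Sections of closed sets are closed, so a product of two irreducible sets is irreducible. As usual, a \emph{constructible} set is a Boolean combination of closed sets.

\begin{definition}
Irreducible closed sets $Z,Z'\subseteq T_F$ are \emph{linked} if the edges in $Z\times Z'$ are dense in $Z\times Z'$. Write $E(Z,Z')$ for the set of all $y\in Z$ such that $\{y\}\times Z'$ is contained in the closure of the set of edges in $Z\times Z'$.
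\end{definition}

\noindent Two singletons are linked exactly when they form an edge. Directly from the definition we get:
\begin{itemize}
\item[$(*)$] $E(Z,Z')$ is closed, it contains every irreducible closed $Y\subseteq Z$ linked to $Z'$, and it equals $Z$ only if $Z$ and $Z'$ are linked.
\end{itemize}

\begin{proposition}\label{loops}
An infinite irreducible closed set $Z\subseteq T_F$ which is not contained in a new curve is not linked to itself.
\end{proposition}

\begin{proof}
Suppose it is. First consider the edges $(y,y')$ with the right angle at the old vertex $x$. In complex notation, the four equations
\[(\sigma_jy-s)(\sigma_j\bar y'-t)+(\sigma_j\bar y-t)(\sigma_jy'-s)=0\]
have the common solution $(s,t)=(x,\bar x)$. By elimination theory, having a common solution in $\mathbb P^1\times\mathbb P^1$ over the algebraic closure of $\hat F$ is a closed condition on $(y,y')$. It fails when $y=y'$. Indeed, the $j$-th equation then says that $s=\sigma_jy$ or $t=\sigma_j\bar y$, while the four values $\sigma_jy$ are distinct, as are the four values $\sigma_j\bar y$. So these edges are not dense in $Z\times Z$. By irreducibility and symmetry, the set $\Delta$ of edges $(y,y')$ with the right angle at $y$ is dense in $Z\times Z$.

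\begin{claim}
The set of anchored, nonexceptional pairs in $T_F\times T_F$ is constructible.
\end{claim}

\begin{proof}
Let $b_1,\dots,b_r\in F$ with $r\leq4$. The kernel of the matrix $(\sigma_jb_l)_{j,l}$ is spanned by the $K$-linear relations among the $b_l$, because the antisymmetrization of a tensor product of independent vectors is nonzero. So the dimension and the reduced echelon basis of the space of these relations are piecewise rational functions of the $\sigma_jb_l$, with constructible pieces.

Apply this to the three coefficients of the equation $(y'-y)\cdot z-(y'-y)\cdot y=0$ in the variable $z$. The pair $(y,y')$ is anchored exactly when the space of relations is spanned by one vector $(x_1,x_2,1)$, and then $x(y,y')=(x_1,x_2)$. Applied to $|y|^2$, the coordinates of $y$, and $1$, the same observation detects whether the parent of $y$ is a circle and computes its coefficients. Exceptionality is a Boolean combination of polynomial equations in these data.
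\end{proof}

By (T2), this constructible set contains $\Delta$. Hence it contains a nonempty relatively open set $O\subseteq Z\times Z$, which we may take symmetric. There are three cases.

\smallskip\noindent\textbf{Case 1.} $Z$ is not contained in a curve. Choose points $y_u\in Z$ successively, each in the projection of $O$, in the sections of $O$ over all earlier points, and off all lines through two and circles through three earlier points. Irreducibility makes this possible. The resulting sequence contradicts Proposition~\ref{clique}.

\smallskip\noindent\textbf{Case 2.} $Z$ is contained in an old line. For $(y,y')\in O$, the point $y$ is the projection of $x(y,y')$ to this line. So $y$ is old, which is impossible.

\smallskip\noindent\textbf{Case 3.} $Z$ is contained in an old circle. After a similarity defined over $K$, this is the unit circle. For $(y,y')\in O$ and $x=x(y,y')$, equation (\ref{e1}) reads $y'=\mu_x(y)$, where $\mu_x(z)=(z-x)/(1-\bar xz)$. Note that $x\neq0$.

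Suppose that $u,v,w$ are pairwise $O$-related, and let $a=x(u,v)$, $b=x(u,w)$, $e=x(v,w)$. As $u$ is transcendental over $K(i)$, we have $\mu_b=\mu_e\circ\mu_a$. Comparing matrices, $e\bar a$ is real and $b=(a+e)/(1+e\bar a)$. So $b$ and $e$ are real multiples of $a$.

Now fix $(y_0,y_1)\in O$, and let $U$ be the nonempty open set of points $O$-related to both. Two applications of the last paragraph show that for $(y,y')\in O\cap U^2$, the point $x(y,y')$ lies on the line $\R\cdot x(y_0,y_1)$. By (T3), only finitely many $x\in A$ lie on this line. Thus the dense set $\Delta\cap O\cap U^2$ is covered by finitely many closed sets of the form $\{(y,y')\in Z^2\colon(y-x)\cdot(y'-y)=0\}$. These have finite vertical sections while $Z$ is infinite, a contradiction.
\end{proof}

\section{The iteration}\label{iteration}

Start with $L$ and an inaccessible cardinal $\kappa$. In $L$, let $\lambda_1=\omega_1$ and $\lambda_{\beta+1}=\lambda_\beta^{++}$ for $1\leq\beta<\kappa$, taking suprema at limits. We define a finite support iteration $\langle P_\alpha,\dot Q_\alpha\rangle$ of length $\kappa$. Write $V_\alpha=L[G_\alpha]$ for the intermediate models, $W=V_\kappa$, and $M_\beta=V_{\lambda_{\beta+1}}$. Each step leaves a \emph{record} $S(\alpha)\in V_{\alpha+1}$; a trivial step records $0$. The steps below $\lambda_1$ are trivial, so $M_0=L$. Put $B_0=\{0\}$. For $\beta\geq1$ the steps are as follows.

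\begin{itemize}
\item If $\alpha=\lambda_\beta$, then $Q_\alpha=\coll(\omega,\mathcal P(\alpha)\cap V_\alpha)$. The record is the set $B_\beta$ of all functions from $\omega$ to $\mathcal P(\alpha)\cap V_\alpha$ which differ from the generic one in finitely many places.
\item If $\lambda_\beta<\alpha<\lambda_{\beta+1}$, then the bookkeeping described below offers a hereditarily countable preorder $Q\in V_\alpha$. We accept it if for every $\gamma<\beta$, any two nonempty subsets of $Q$ which are ordinal definable in $V_\alpha$ from $S\rs\alpha$ and an element of $B_\gamma$ contain a compatible pair of conditions, one from each. In this case $Q_\alpha=Q$ and the record is the generic filter. Otherwise the step is trivial.
\end{itemize}

The usual counting arguments give the following facts, whatever the bookkeeping is. The poset $P_{\lambda_\beta}$ has a dense subset of size at most $\lambda_\beta$. If $\lambda_\beta<\eta\leq\lambda_{\beta+1}$, then $V_\eta$ satisfies CH, its $\omega_1$ is $\lambda_{\beta+1}$, and its larger cardinals are those of $L$. Every hereditarily countable set of $M_\beta$ appears before step $\lambda_{\beta+1}$, by the c.c.c. Finally, $P_\kappa$ is $\kappa$-c.c., $\omega_1^W=\kappa$, and each countable sequence of ordinals in $W$ belongs to some $M_\beta$.

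Any $g\in B_\beta$ has a code for $G_{\lambda_\beta}$ in its range, and the generic collapse is recovered from $g$ and finitely many integers. So for $\lambda_\beta<\eta\leq\lambda_{\beta+1}$, the filter $G_\eta$ is recovered from $g$, $S\rs\eta$ and integers. It follows that $V_\eta=L(S\rs\eta)$. It also follows that in every model $V_\alpha\supseteq M_\beta$, each element of $M_\beta$ is ordinal definable from $S\rs\lambda_{\beta+1}$ and $g$.

Now for the bookkeeping. For $\lambda_\beta<\eta<\lambda_{\beta+1}$, consider the hereditarily countable preorders of $V_\eta$ which are ordinal definable there from $S\rs\eta$. Their canonical well-order has $L$-cardinality at most $\lambda_{\beta+1}$, so they have a canonical enumeration of length $\lambda_{\beta+1}$. A fixed function in $L$ assigns to each $\alpha\in(\lambda_\beta,\lambda_{\beta+1})$ a pair $(\eta,\zeta)$ with $\lambda_\beta<\eta\leq\alpha$ and $\zeta<\lambda_{\beta+1}$, each pair occurring cofinally often. At step $\alpha$ we offer the $\zeta$-th preorder in the enumeration for $V_\eta$.

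The rule for step $\alpha$ refers only to the current universe, to $S\rs\alpha$, and to ordinals. By the factor lemma, the remainder of the iteration over any $V_\eta$ is therefore definable in $V_\eta$ from $S\rs\eta$ and ordinals, together with its name for $S$.

\begin{proposition}\label{zeroone}
If $a\in M_\gamma$ and $W\models\phi(S,a)$, then over $M_\gamma$ the remainder of the iteration forces $\phi(\dot S,\check a)$.
\end{proposition}

\begin{proof}
Let $\psi_\eta$ say in $V_\eta$ that the remainder forces $\phi(\dot S,\check a)$. This is a statement about $S\rs\eta$, $a$ and ordinals. It holds for some $\eta$ with $\lambda_{\gamma+1}\leq\eta<\kappa$. Take the least such $\eta$, and suppose that $\eta>\lambda_{\gamma+1}$. As supports are finite, $\eta$ is not a limit ordinal; let $\eta=\alpha+1$.

Some condition of $Q_\alpha$ forces $\psi_\eta$. As $\psi_\alpha$ fails, some other condition forces $\lnot\psi_\eta$. If $Q_\alpha$ is a collapse, this is impossible: an automorphism changing finitely many coordinates makes the two conditions compatible and fixes the name for the record. If $Q_\alpha$ is an accepted preorder, then the sets of conditions forcing $\psi_\eta$ and forcing $\lnot\psi_\eta$ contradict the acceptance test for $\gamma$.
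\end{proof}

From now on, until the end of Section~\ref{coloring}, work in the ZFC model $W$.

\begin{definition}
Let $\beta<\kappa$.
\begin{enumerate}
\item A set is \emph{$\beta$-definable} if it is ordinal definable from $S$ and some (equivalently, any) element of $B_\beta$. \emph{Definable} means $0$-definable.
\item The \emph{level} of a set is the least $\beta$ for which it is $\beta$-definable, if there is one.
\item A definable poset is \emph{ergodic over $\beta$} if any two nonempty $\beta$-definable subsets $U_0,U_1$ of it contain compatible conditions $p_0\in U_0$, $p_1\in U_1$.
\end{enumerate}
\end{definition}

\noindent The classes of $\beta$-definable sets increase with $\beta$, and each has a $\beta$-definable well-order. In recursive constructions we always take the first definable object which works, so that the whole construction is definable.

By Proposition~\ref{zeroone}, a subset of an element of $M_\beta$ is $\beta$-definable if and only if it belongs to $M_\beta$. A $\beta$-definable set with $\beta$-definable elements is in a $\beta$-definable bijection with an ordinal, which carries all $\beta$-definable structure on the set into $M_\beta$. The cardinality of this ordinal in $M_\beta$ is the \emph{$\beta$-size} of the set, and it obeys the usual rules of cardinal arithmetic. A set is \emph{$\beta$-countable} if it has countable $\beta$-size. Since $\lambda_\beta$ is countable in $M_\beta$, the union of a definable sequence $\langle A_\gamma\colon\gamma<\beta\rangle$, with $A_\gamma$ of $\gamma$-size at most $\aleph_1$, is $\beta$-countable.

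\begin{proposition}\label{basic}
\begin{enumerate}
\item Every $\beta$-definable set is an element of a definable $\beta$-countable set.
\item A countable sequence of sets with levels has a level.
\item Let $A$ be a definable set of $\beta$-size at most $\aleph_1$, with a definable $\beta$-countable subset $A_0$ and a definable operation assigning finite subsets of $A$ to finite tuples from $A$. Then $A$ is the union of a definable continuous increasing chain of length $\lambda_{\beta+1}$ of $\beta$-countable supersets of $A_0$ closed under the operation.
\end{enumerate}
\end{proposition}

\begin{proof}
For (1), let the parameter in the definition range over the $\beta$-countable set $B_\beta$. For (2), the levels are bounded below $\kappa$, and the sequence of ordinals coding the definitions belongs to some $M_\beta$.

For (3), assign to each $a\in A$ the first definable $\beta$-countable subset of $A$ containing $a$. These subsets form a definably well-ordered family of $\beta$-size at most $\aleph_1$. Its order type has $L$-cardinality at most $\lambda_{\beta+1}$, so it has a definable enumeration of length $\lambda_{\beta+1}$. Take the unions of the initial segments, add $A_0$, and close under the operation.
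\end{proof}

The following forcing axiom is the purpose of the construction.

\begin{proposition}\label{axiom}
Let $Q$ be a definable $\beta$-countable poset which is ergodic over every $\gamma<\beta$. For every $\beta$-countable family of dense subsets of $Q$, there is a definable filter meeting them all.
\end{proposition}

\begin{proof}
This is clear for $\beta=0$, so let $\beta\geq1$. Fix a definition which, from some $g\in B_\beta$, defines a surjection $e_g\colon\omega\to Q$. Let $B$ be the set of all $g\in B_\beta$ for which it does so. Pull back the ordering and the dense sets along the definable map $(g,n)\mapsto e_g(n)$ from $B\times\omega$ onto $Q$. In this way, we may assume that $Q$ is a preorder and that $Q$ and the family of dense sets are hereditarily countable in $M_\beta$.

Let $\phi$ be a formula with ordinal parameters defining $Q$ from $S$. By Proposition~\ref{zeroone}, the statement that $\phi$ defines $Q$ is forced by a condition in $G_{\lambda_{\beta+1}}$. Choose $\eta\in(\lambda_\beta,\lambda_{\beta+1})$ so that this condition is in $G_\eta$, and $Q$ and the dense sets are in $V_\eta$. In $V_\eta$, $Q$ is the unique set which the remainder forces to be defined by $\phi$. So it is ordinal definable there from $S\rs\eta$, and it is offered at some step $\alpha\in[\eta,\lambda_{\beta+1})$. Since $V_\alpha=L(S\rs\alpha)$, the sets in the acceptance test for $\gamma$ are $\gamma$-definable in $W$. Hence $Q$ is accepted, and $S(\alpha)$ is the required filter.
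\end{proof}

\section{Finite definable sets}\label{finite}

To verify ergodicity, we must put conditions from two definable families into general position. A finite definable set with undefinable elements would prevent this. We show that there are no such sets, by a simultaneous induction on two statements.

\begin{itemize}
\item[$(\mathrm F_\beta)$] No finite set of level less than $\beta$ has an element of level exactly $\beta$.
\item[$(\mathrm O_\beta)$] Let $\langle\Omega_i\colon i\in I\rangle$ be a definable family of finite sets, such that all indices and all elements of the sets $\Omega_i$ are $\beta$-definable. Let $H$ be a definable closed subgroup of $\prod_i\mathrm{Sym}(\Omega_i)$. Then every definable $H$-orbit $\Omega\subseteq\prod_i\Omega_i$ has a definable element.
\end{itemize}

\begin{proposition}\label{neumann}
Assume $(\mathrm F_\beta)$. Let $\gamma<\beta$, and let $U$ be a nonempty $\gamma$-definable family of finite sets, all of whose elements have level exactly $\beta$. Then every finite set is disjoint from some member of $U$.
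\end{proposition}

\begin{proof}
We may assume that all members of $U$ have the same size $k$. Suppose that some finite set meets them all, and let $m$ be the least size of such a set. There are at most $k^m$ such sets of size $m$, since each is obtained by repeatedly picking an element from a member of $U$ not yet met. Their union is a nonempty finite $\gamma$-definable subset of $\bigcup U$, contradicting $(\mathrm F_\beta)$.
\end{proof}

\begin{proposition}\label{acl}
$(\mathrm F_\beta)$ and $(\mathrm O_\beta)$ hold for all $\beta<\kappa$.
\end{proposition}

\begin{proof}
Assume both statements below $\beta$.

\begin{claim}
$(\mathrm F_\beta)$ holds.
\end{claim}

\begin{proof}
Let $a$ be a counterexample, of level $\gamma<\beta$. We may assume that all its elements have level $\beta$; let $n=|a|$. Put $a$ into a definable $\gamma$-countable family $\mathcal T$ of $n$-element sets whose elements all have level $\beta$. For $t\subseteq\mathcal T$, let $\Pi_t$ be the set of functions assigning to each $b\in t$ a bijection from $n$ to $b$.

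If $t$ is finite, the subsets of $\Pi_t$ of level less than $\beta$ form a finite $\gamma$-definable Boolean algebra. By the induction hypothesis, all its members are $\gamma$-definable. Let $\Omega_t$ be its set of atoms. The compact group $\mathrm{Sym}(n)^{\mathcal T}$ acts transitively on $\Pi_{\mathcal T}$ by composition. It acts on each finite $\Pi_t$ by $\gamma$-definable permutations, and therefore it acts on $\Omega_t$. The natural image of $\Pi_{\mathcal T}$ in $\prod_t\Omega_t$ is thus an orbit to which $(\mathrm O_\gamma)$ applies. Let $\langle A_t\rangle_t$ be a definable element of this image. Because the sets $A_t$ are atoms, $A_s$ projects onto $A_t$ whenever $t\subseteq s$.

Order $Q=\bigcup_tA_t$ by extension. This is a definable $\beta$-countable poset. Let $U_0,U_1\subseteq Q$ be nonempty sets of level less than $\beta$, and choose a finite $t$ containing the domain of a member of each. The elements of $A_t$ extending a member of $U_0$ form a nonempty set of level less than $\beta$, hence all of $A_t$. The same goes for $U_1$. So $Q$ is ergodic over all ordinals below $\beta$. Proposition~\ref{axiom} gives a definable element of $\Pi_{\mathcal T}$. Then the elements of $a$ are $\gamma$-definable, a contradiction.
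\end{proof}

Now we prove $(\mathrm O_\beta)$. By compactness, the intersection of a decreasing chain of pairs, each consisting of a closed subgroup and one of its orbits, is again such a pair. Passing repeatedly to the first smaller definable pair, we may assume that $(H,\Omega)$ is minimal among definable pairs. We show that $\Omega$ is a singleton.

\begin{claim}
Every proper open normal subgroup of $H$ has level exactly $\beta$.
\end{claim}

\begin{proof}
An open subgroup and its finitely many orbits on $\Omega$ are determined by finitely many coordinates, so they are $\beta$-definable. Let $\gamma<\beta$, and let $\mathcal N$ be the set of $\gamma$-definable open normal subgroups of $H$. For $N\in\mathcal N$, the finite set $\Omega/N$ is $\gamma$-definable. So are its elements, by $(\mathrm F_\delta)$ for $\delta\leq\beta$. By $(\mathrm O_\gamma)$, the image of $\Omega$ in $\prod_{N\in\mathcal N}\Omega/N$ has a definable element. By compactness, its preimage in $\Omega$ is an orbit of $\bigcap\mathcal N$. Minimality gives $\bigcap\mathcal N=H$.
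\end{proof}

Suppose that two elements of $\Omega$ differ at some index, and put that index into a definable $\beta$-countable set $J\subseteq I$. Let $Q$ consist of the restrictions of elements of $\Omega$ to finite subsets of $J$, ordered by extension. For $p\in Q$, let $N_p$ be the kernel of the action of $H$ on the sets $\Omega_i$ for $i\in\dom(p)$.

Let $\gamma<\beta$, let $U_0,U_1\subseteq Q$ be nonempty and $\gamma$-definable, and fix $p_1\in U_1$. Each $N_p$ is contained in only finitely many proper normal subgroups of $H$, all open. By the claim and Proposition~\ref{neumann}, there is $p_0\in U_0$ such that no proper normal subgroup contains both $N_{p_0}$ and $N_{p_1}$. Thus $H=N_{p_1}N_{p_0}$. Extend $p_0,p_1$ to $z_0,z_1\in\Omega$, and write $z_1=h_1h_0z_0$ with $h_j\in N_{p_j}$. Then $h_0z_0$ extends both conditions. So $Q$ is ergodic over $\gamma$.

By Proposition~\ref{axiom} and compactness, some element of $\Omega$ has a definable restriction to $J$. The elements of $\Omega$ with this restriction form a definable proper subset of $\Omega$, which is an orbit of the stabilizer of the restriction. This contradicts minimality.
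\end{proof}

Let $T$ be a $\gamma$-definable Noetherian space whose closed sets all have levels. For $Y\subseteq T$, write $Y^\gamma$ for the smallest $\gamma$-definable closed superset of $Y$; for a point, $y^\gamma=\{y\}^\gamma$. By Proposition~\ref{acl}, the irreducible components of a $\gamma$-definable closed set are $\gamma$-definable. In particular, if $Y$ is irreducible then so is $Y^\gamma$.

\begin{proposition}\label{generic}
Let $U$ be a nonempty $\gamma$-definable family of finite sets of irreducible closed subsets of $T$, and let $\mathcal E$ be any finite family of closed sets. There is $u\in U$ such that for all $Y\in u$ and $E\in\mathcal E$, if $Y\subseteq E$ then $Y^\gamma\subseteq E$.
\end{proposition}

\begin{proof}
List some member of $U$ as $Y_1,\dots,Y_k$ and put $Z_i=Y_i^\gamma$. Consider all listings $Y'_1,\dots,Y'_k$ of members of $U$ with $(Y'_i)^\gamma=Z_i$. Let $C$ be the closure of the union of the boxes $\prod_iY'_i$ in the product topology of $T^k$. This topology is Noetherian, and its irreducible closed sets are boxes. The component of $C$ containing $\prod_iY_i$ is $\gamma$-definable by Proposition~\ref{acl}, so it contains $\prod_iZ_i$. Hence $C=\prod_iZ_i$ is irreducible. If the conclusion failed, $C$ would be covered by the finitely many proper closed subsets $\{z\in C\colon z_i\in E\}$, where $E\in\mathcal E$ and $Z_i\not\subseteq E$.
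\end{proof}

\noindent In the applications, closed sets are countable sets of points or real algebraic sets, so they do have levels.

\section{The coloring posets}\label{coloring}

Apply Proposition~\ref{basic}(3) to the fields $\R\cap M_\beta$ in turn. This gives a definable continuous increasing chain $\langle K_\xi\colon\xi<\kappa\rangle$ with union $\R$, in which $K_0=\emptyset$ and the other terms are real closed fields. For each $\xi$ there is an ordinal $\beta(\xi)$ such that $K_{\xi+1}$ is $\beta(\xi)$-countable and $K_\xi$ contains all reals of level less than $\beta(\xi)$.

The \emph{stage} of a point or a curve is the least $\xi$ such that it is defined over $K_{\xi+1}$. Points and curves of stage $\xi$ have level exactly $\beta(\xi)$. When discussing stage $\xi$, we use the terminology of Section~\ref{geometry} with $K=K_\xi$. In particular, the parent of a point is the unique curve of smaller stage containing it, if there is one. If the parent of $x$ is a circle, let $x^*$ be the antipode of $x$ on it; otherwise let $x^*=x$. The points $x$ and $x^*$ have the same stage and the same parent.

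\begin{proposition}\label{first}
There are a definable map $c\colon\R^2\to\omega$ and a definable assignment of infinite sets $N(C)\subseteq\omega$ to curves such that
\begin{enumerate}
\item if $C$ is the parent of $y$, then $c(y)\in N(C)$;
\item if $x\in C$ and the stage of $x$ is at most that of $C$, then $c(x),c(x^*)\notin N(C)$;
\item if $a\neq b$ have the same stage and color, then $b\neq a^*$, and the parent of $a$ is not a line perpendicular to $ab$;
\item three distinct points of the same stage and color do not form a right triangle, and they lie on a line only if this line is their parent.
\end{enumerate}
\end{proposition}

\begin{proof}
Proceed by recursion on the stage $\xi$, and let $\beta=\beta(\xi)$. A condition in $Q$ colors finitely many points of stage $\xi$ and makes finitely many commitments $n\in N(C)$ for curves of stage $\xi$. It must not violate (1--4), given the values at the earlier stages. The poset $Q$ is definable and $\beta$-countable.

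Any point can be added to a condition, using a large color from the list of its parent if it has one. For any curve $C$, all large enough $n$ can be committed to $N(C)$, because $C$ has at most two old points. By Proposition~\ref{axiom}, it remains to prove ergodicity over each $\gamma<\beta$.

The \emph{points of} a condition are the points $a$ it colors, together with the points $a^*$. Its \emph{curves} are those occurring in its commitments, together with the new curves among the following, for distinct colored points $a,b$: the line $ab$, the perpendicular to $ab$ at $a$, and the circle with diameter $ab$. For each colored point $a$ whose parent is a line, we also include the perpendicular to that line at $a$, which is new.

Let $U_0,U_1\subseteq Q$ be nonempty and $\gamma$-definable, without loss with members of bounded size. Proposition~\ref{neumann} provides $p_s\in U_0$ and $q_s\in U_1$ for $s\in\omega$, no two of which share a point or a curve. Suppose that for all $s,t$, a point of one of $p_s,q_t$ lies on a curve of the other. The bipartite Ramsey theorem then gives two distinct curves with three common points, which is impossible. So there are $p_s,q_t$ with no such incidence.

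We check that $p_s\cup q_t$ is a condition. Items (1--3) are immediate. A violation of (4) would involve two points $a,b$ from one condition and a third point from the other. The third point lies on the line $ab$, on a perpendicular to $ab$ at $a$ or $b$, or on the circle with diameter $ab$. As there is no incidence, this curve is old. In the first case it is then the parent of all three points, as (4) allows. In the other cases, the points $a,b$ already violate (3).
\end{proof}

Divide points into four \emph{kinds}: those with no parent, those whose parent is a circle, and those whose parent is a line with direction in $[0,\pi/2)$, respectively in $[\pi/2,\pi)$. Fix a number $n$ and a kind, and let $A$ be the set of points of this kind and of $c$-color $n$. Write $A_\xi$ and $A_{<\xi}$ for the sets of its points of stage $\xi$ and of stage less than $\xi$.

\begin{proposition}\label{reduction}
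In every right triangle contained in $A$, exactly two vertices have the largest stage. For every $\xi>0$, the pair $(A_{<\xi},A_\xi)$ is tame over $K_\xi$.
\end{proposition}

\begin{proof}
Numbers in parentheses refer to Proposition~\ref{first}. By (1) and (2), if $C$ is the parent of some point of $A$, then it is the parent of every point of $A\cap C$.

Three vertices of the same stage are excluded by (4). Suppose that the vertex $y$ has larger stage than the other vertices $a,b$. If the right angle is at $y$, then the circle with diameter $ab$ is the parent of $y$, hence of $a$ and $b$. So $b=a^*$, contrary to (3).

If the right angle is at $a$, then the line $C=ay$ is the parent of $y$, hence of $a$. Since $a$ is the projection of $b$ to $C$, the stage of $b$ is at least that of $a$. Equality contradicts (3). If the stage of $b$ is larger, then its parent is the line $ab$. This line is perpendicular to $C$, so $a$ and $b$ have different kinds, a contradiction.

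For tameness, (T1) follows from the definition of kinds. For (T2), let $x\in A_{<\xi}$ and $y,y'\in A_\xi$ form a right angle at $y$. The line $xy$ is new by (3), so $(y,y')$ is anchored. Suppose it is exceptional, with circles $C,C'$. Then $C$ is the parent of $x$ and of $x^*$, and $x^*\in C'$. As $C'\neq C$, the stage of $x^*$ is at most that of $C'$. By (2), $n=c(x^{**})\notin N(C')$, contradicting (1) for $y'$.

For (T3), suppose that the parents of points of $A$ are circles, and let $C$ be a line. The set $A\cap C$ has no point of larger stage than $C$, at most one of smaller stage, and by (4) at most two of the same stage.
\end{proof}

It remains to find a definable coloring of the remainder graph on $X=A_\xi$. Write $\beta=\beta(\xi)$ and $K=K_\xi$. If $\beta=0$, then $X$ has a definable injection into $\omega$, so assume that $\beta>0$. We will use the following consequence of Proposition~\ref{acl}.
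\begin{itemize}
\item[$(**)$] A nonempty subset of $X$ of level less than $\beta$ is infinite, and it is not contained in a new curve.
\end{itemize}
Indeed, otherwise its points, or the unique curve containing it, would have level less than $\beta$ and so would be old.

Call a real closed field $F$ with $K\subseteq F\subseteq K_{\xi+1}$ \emph{small} if it has finite transcendence degree over $K$. Small fields are closed under intersections and satisfy the descending chain condition. For $y\in X$, let $F(y)$ be the least small field $F$ of level less than $\beta$ with $y\in T_F$, if there is any. An edge $\{y,y'\}$ is \emph{internal} if $F(y)$ and $F(y')$ exist and are equal, and \emph{external} otherwise.

\begin{proposition}\label{external}
The graph of external edges has a definable coloring.
\end{proposition}

\begin{proof}
By Proposition~\ref{axiom}, it suffices to show that the poset of finite partial colorings of this graph is ergodic over each $\gamma<\beta$. Let $U_0,U_1$ be nonempty $\gamma$-definable sets of conditions. List the domain of each condition lexicographically. Increasing $\gamma$ and shrinking the sets, we may assume that within each of $U_0,U_1$ all domains have the same size, and that for the $i$-th point $y$ the field $F(y)$ is always the same or always undefined.

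Give $X$ the topology whose closed sets are generated by singletons, traces of curves, and the sets $T_F$ for small $F$. Finite intersections of the generators satisfy the descending chain condition, so the topology is Noetherian. Using Proposition~\ref{generic} and $(**)$, choose $p_0,q_0,p_1,q_1,\dots$ alternately from $U_0$ and $U_1$ so that each point $y$ in the domain of the next condition satisfies:
\begin{itemize}
\item $y$ is not a point of an earlier condition, and it lies on no new curve through three such points;
\item if $F$ is the small field generated by some points of the earlier conditions and $y\in T_F$, then $y^\gamma\subseteq T_F$.
\end{itemize}

Suppose that $p_s,q_t$ are incompatible for all $s<t$. By Ramsey's theorem, after passing to a subsequence there are $i,j$ such that for all $s<t$, the $i$-th point $y_s$ of $p_s$ and the $j$-th point $y'_t$ of $q_t$ form an external edge. No new curve contains four of the points $y_s$ or four of the points $y'_t$.

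Let $F$ be the small field generated by the first seven points $y_s$. By Proposition~\ref{neighbors}, $y'_t\in T_F$ for large $t$, so $(y'_t)^\gamma\subseteq T_F$. The set $(y'_t)^\gamma$ thus generates a $\gamma$-definable small subfield of $F$. Hence $F'=F(y'_t)$ exists and $F'\subseteq F$. Recall that $F'$ does not depend on $t$. Each $y_s$ now has infinitely many neighbors $y'_t\in T_{F'}$, so $y_s\in T_{F'}$ by Proposition~\ref{neighbors} again. Therefore $F''=F(y_s)$ exists, it does not depend on $s$, and $F''\subseteq F'\subseteq F\subseteq F''$. The edges are internal after all, a contradiction.
\end{proof}

Internal edges need a different treatment, because two definable sets of points may be completely connected to each other. The colors available to such sets have to be decided at the lower levels.

\begin{proposition}\label{internal}
The graph of internal edges has a definable coloring.
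\end{proposition}

\begin{proof}
Every small field of level $\gamma_0<\beta$ belongs to a definable $\gamma_0$-countable set $\Lambda$ of small fields of level exactly $\gamma_0$. For each such $\Lambda$, we will find a definable function assigning to every $F\in\Lambda$ a coloring of the remainder graph on $T_F$. This is enough: color $y$ by the coloring of $T_{F(y)}$ coming from the first $\Lambda$ which contains $F(y)$, and use the color $0$ if $F(y)$ is undefined.

Fix $\Lambda$. A \emph{node} is a pair $(F,Z)$, where $F\in\Lambda$ and $Z\subseteq T_F$ is either a singleton or an irreducible closed set of level less than $\beta$. Here the topology is that of Section~\ref{geometry}. We suppress $F$ in the notation; inclusion and linking apply only to nodes over the same field. No node is linked to itself, by $(**)$ and Propositions~\ref{reduction} and~\ref{loops}. For $\gamma_0\leq\gamma<\beta$, let $\mathcal N_\gamma$ be the set of $\gamma$-definable nodes.

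\begin{claim}
The $\gamma$-size of $\mathcal N_\gamma$ is at most $\aleph_1$.
\end{claim}

\begin{proof}
Fix $F\in\Lambda$, and let $\hat F_\gamma$ be the field of $\gamma$-definable elements of $\hat F$. Suppose that a finite tuple from $\hat F_\gamma$ is algebraically dependent over $K$. The polynomials over $K$ of a given bounded degree which vanish at the tuple form a $\gamma$-definable vector space. Its reduced echelon basis has $\gamma$-definable coefficients, so the tuple is dependent over $\R\cap M_\gamma$. Since $\hat F$ has finite transcendence degree over $K$, it follows that $\hat F_\gamma$ has finite transcendence degree over $\R\cap M_\gamma$. By CH in $M_\gamma$, its $\gamma$-size is $\aleph_1$.

By the same echelon argument, each $\gamma$-definable closed subset of $T_F$ is given by finitely many polynomials over $\hat F_\gamma$. As $\Lambda$ is $\gamma$-countable, the claim follows.
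\end{proof}

Call a set of nodes \emph{saturated} if it contains the components of $T_F$ for every $F\in\Lambda$, and with any $Z,Z'$ over the same field it contains the components of $Z\cap Z'$ and of $E(Z,Z')$. Every node has a least superset in any saturated set. Each $\mathcal N_\gamma$ is saturated by Proposition~\ref{acl}, and the least superset of $Y$ in it is $Y^\gamma$.

Apply Proposition~\ref{basic}(3) to the sets $\mathcal N_\gamma$ in turn, and finally add all singletons in one step. This gives a definable continuous increasing chain $\langle\mathcal A_\eta\rangle$ leading from $\emptyset$ to the set of all nodes. Its intermediate terms are saturated, and each $\mathcal N_\gamma$ is among them. Moreover, for each $\eta$ there is $\gamma\in[\gamma_0,\beta]$ such that
\[\mathcal A_{\eta+1}\setminus\mathcal A_\eta\text{ is $\gamma$-countable, and }\mathcal N_\delta\subseteq\mathcal A_\eta\text{ whenever }\gamma_0\leq\delta<\gamma.\]

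By recursion along the chain, we definably assign infinite sets $\ell(Y)\subseteq\omega$ to the nodes, with two requirements:
\begin{itemize}
\item linked nodes receive disjoint sets;
\item $\ell(Y)\subseteq\ell(Z)$ whenever $Z$ is the least superset of $Y$ in some term of the chain.
\end{itemize}
In the end, $y\mapsto\min\ell(\{y\})$ is the desired coloring of each $T_F$.

Consider the step from $\mathcal A_\eta$ to $\mathcal A_{\eta+1}$, with its ordinal $\gamma$. For $Y\in\mathcal A_{\eta+1}\setminus\mathcal A_\eta$, let $Y^+$ be its least superset in $\mathcal A_\eta$; if $\mathcal A_\eta=\emptyset$, read $\ell(Y^+)$ as $\omega$. If $Y$ is linked to some $Z\in\mathcal A_\eta$, then so is $Y^+$. Otherwise, by $(*)$, a component of $E(Y^+,Z)$ would be a smaller superset of $Y$. Also, $Y$ and $Y^+$ have the same least superset in each earlier nonempty term. So it suffices to find infinite sets $\ell(Y)\subseteq\ell(Y^+)$ which are disjoint for linked nodes of $\mathcal A_{\eta+1}\setminus\mathcal A_\eta$.

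Let $Q$ consist of the finite sets of pairs $(Y,m)$ with $Y\in\mathcal A_{\eta+1}\setminus\mathcal A_\eta$ and $m\in\ell(Y^+)$, in which no two linked nodes occur with the same number. As no node is linked to itself, any node can be added to a condition with an arbitrarily large number. By Proposition~\ref{axiom}, we only need to show that $Q$ is ergodic over each $\delta<\gamma$. Let $U_0,U_1\subseteq Q$ be nonempty and $\delta$-definable, and fix $p_1\in U_1$.

\smallskip\noindent\textbf{Case 1.} $\gamma=\gamma_0$. By Proposition~\ref{neumann}, some $p_0\in U_0$ mentions none of the fields mentioned in $p_1$. Then $p_0\cup p_1\in Q$.

\smallskip\noindent\textbf{Case 2.} $\gamma>\gamma_0$. We may assume that $\delta\geq\gamma_0$. Shrink $U_0$ so that the finite set $\mathcal Z=\{Y^\delta\colon Y\text{ occurs in }p\}$ is the same for all $p\in U_0$. Apply Proposition~\ref{generic} in the disjoint union of the finitely many spaces $T_F$ involved, to the closed sets $E(Z,Y')$ with $Z\in\mathcal Z$ and $Y'$ occurring in $p_1$. Let $p_0\in U_0$ be the resulting condition.

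Suppose that $(Y,m)\in p_0$, $(Y',m)\in p_1$, and $Y,Y'$ are linked. By $(*)$, $Y\subseteq E(Y^\delta,Y')$. By the choice of $p_0$, $Y^\delta$ is then linked to $Y'$. So $Y'$ is contained in the $\delta$-definable closed set $E(Y'^\delta,Y^\delta)$, and therefore $Y'^\delta$ is linked to $Y^\delta$. But these two nodes belong to $\mathcal A_\eta$ and $m\in\ell(Y^\delta)\cap\ell(Y'^\delta)$, contradicting the recursion hypothesis. Thus $p_0\cup p_1\in Q$.
\end{proof}

\begin{corollary}\label{triangles}
There is a definable coloring of $\R^2$ with no monochromatic right triangle.
\end{corollary}

\begin{proof}
Color a point by its $c$-color, its kind, and its color in the first definable coloring of the remainder graph on the set $A_\xi$ to which it belongs. Such a coloring exists by Propositions~\ref{external} and~\ref{internal}. Now apply Proposition~\ref{reduction}.
\end{proof}

Rectangles are easier, since three vertices determine the fourth.

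\begin{proposition}\label{rectangles}
For every $d\geq2$ there is a definable coloring of $\R^d$ with no monochromatic rectangle.
\end{proposition}

\begin{proof}
Fix $\xi$, and let $X$ be the set of points of $\R^d$ of stage $\xi$. A rectangle whose largest stage is $\xi$ has at least two vertices in $X$. Let $Q$ consist of the finite partial maps from $X$ to $\omega$ which do not give one color to all the vertices in $X$ of any such rectangle. It suffices to show that $Q$ is ergodic over each $\gamma<\beta(\xi)$.

For a vector $v$, let $v+D(v)$ be the smallest old affine subspace containing $v$, where $D(v)$ is a linear subspace. The space $D(v)$ does not change when $v$ is shifted by an old vector or multiplied by a nonzero rational. If $v\perp D(v)$, then $v$ is old. If $y$ lies on an old hypersphere, let $o(y)$ be the projection of its center to $y+D(y)$. This does not depend on the hypersphere, as the difference of two such equations is linear. Otherwise let $o(y)=0$. For $p\in Q$, let the tuple $t(p)$ list the points $y\in\dom(p)$, the points $o(y)$, and the reduced echelon bases of the spaces $D(y)$.

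Let $U_0,U_1\subseteq Q$ be nonempty and $\gamma$-definable, with $t(p)$ of constant length on each. Fix $p_1\in U_1$, and use Proposition~\ref{generic} for the real Zariski topology. It gives $p_0\in U_0$ such that each of the finitely many equations between $t(p_0)$ and $t(p_1)$ used below, if true, holds on $t(p_0)^\gamma\times\{t(p_1)\}$, and hence on $t(p_0)^\gamma\times t(p_1)^\gamma$. Both factors are algebraic sets defined over $K_\xi$, so their old points are dense in them in the Euclidean topology. Thus the equations remain true when either tuple is replaced by a suitable nearby old one. In particular, the domains of $p_0,p_1$ are disjoint. Suppose that a rectangle witnesses $p_0\cup p_1\notin Q$.

\smallskip\noindent\textbf{Case 1.} All four vertices are in $X$. Replacing $t(p_1)$ by an old tuple gives a rectangle witnessing $p_0\notin Q$.

\smallskip\noindent\textbf{Case 2.} Exactly two vertices $y,y'$ are in $X$. If they are adjacent, then $y-y'\perp D(y)$. If they are opposite, then $y-o(y)=o(y')-y'$. In both cases, replacing the tuple of $y'$ by an old one shows that $y$ is old.

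\smallskip\noindent\textbf{Case 3.} Exactly three vertices $y_0,y_1,y_2$ are in $X$, with the right angle at $y_1$. Then $y_0+y_2-y_1$ is old. One of the three is alone in its condition, and it can be moved through a $\gamma$-definable set $Z$ while $(y_0-y_1)\cdot(y_2-y_1)=0$ persists. The space of equations $a|z|^2+b\cdot z+e=0$ holding on $Z$ has an old basis.

If the lone vertex is $y_2$, we get $y_0-y_1\perp D(y_2)=D(y_0-y_1)$, so $y_2$ is old; the case of $y_0$ is symmetric. If it is $y_1$, then $Z$ lies on a hypersphere with center $m=(y_0+y_2)/2$, and hence on an old hypersphere with center $m'$. Then $m-m'\perp D(y_1)=D(m-m')$, so $m$ and $y_1$ are old. Each case ends in a contradiction.
\end{proof}

\section{The independence result}\label{independence}

First observe, in ZF, that a coloring $c\colon\R^2\to\omega$ without monochromatic right triangles yields (S). Each point is the only one of its color on its vertical line or on its horizontal line. So let $f_{2n}(x)$ be the unique $y$ with $c(x,y)=n$, and let $f_{2n+1}(y)$ be the unique $x$ with $c(x,y)=n$, using the value $0$ when there is no unique solution.

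\begin{proof}[Proof of Theorem~\ref{main}]
An inaccessible cardinal remains inaccessible in $L$, so we may build $W$ as in Section~\ref{iteration}. Let $W^*$ be the class of sets of $W$ which hereditarily have a level. It is a model of ZF by the usual argument for hereditary ordinal definability. It contains all reals of $W$. By Proposition~\ref{basic}(2) it is closed under countable sequences, so it satisfies DC. The colorings of Corollary~\ref{triangles} and Proposition~\ref{rectangles} belong to it.

Suppose that $W^*$ contains a Vitali set, of level $\beta$. For $g\in B_{\beta+1}$, let $r_g=\sum\{3^{-n}\colon0\in g(n)\}$. These reals lie in a single coset of $\mathbb Q$, which is therefore definable. By genericity, this coset is disjoint from $M_\beta$. However, the point selected from it by the Vitali set is $\beta$-definable, so it belongs to $M_\beta$. This is a contradiction. Similarly, a transfinite sequence of reals of level $\beta$ has all its entries in the countable set $\R\cap M_\beta$, so $\omega_1$ does not inject into $\R$ in $W^*$.

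The lower bound follows from \cite[Theorem 6.2]{z:vitali}; here is a direct argument. Assume theory (2), and suppose that $\langle x_\alpha\colon\alpha<\omega_1\rangle$ are distinct reals. For every real $y$, some $x_\alpha$ differs from all the values $f_n(y)$, and so $y=f_n(x_\alpha)$ for some $n$. This well-orders $\R$ and produces a Vitali set. Hence there is no such sequence, and $\omega_1$ is a limit cardinal in $L$. It is regular by DC, so it is inaccessible in $L$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{second}]
If $|\R|=\aleph_1$, then all reals belong to an inner model of ZFC+CH. This model contains a transversal for the Turing degrees and, by \cite{bk}, a coloring of right triangles.

Conversely, let $f=\langle f_n\rangle$ witness (S), and let $T$ be a transversal. In this proof, ``definable'' means ordinal definable from $f$ and $T$. Put $M=\mathrm{HOD}_{f,T}$, and $M_x=\mathrm{HOD}_{f,T,x}$ for $x\in\R$. These models satisfy ZFC and (S), hence CH. So it suffices to show that $\R\subseteq M$. Suppose not.

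If $y\notin M_x$, then every real of $M_x$ has the form $f_n(y)$. So $M_x\subseteq M_y$ and $\omega_1^{M_x}<\omega_1^{M_y}$. Let $B$ be the set of reals $x\notin M$ for which $\omega_1^{M_x}$ is least. Then $M'=M_x$ is the same for all $x\in B$, and $B=(\R\cap M')\setminus M$.

Write $x\preceq y$ if $x$ is in the closure of $\{y\}$ under the functions $f_n$. In $M'$, this is a total preorder on $B$ in which each point has countably many predecessors. For $y\in B$, let $\langle I^y_\alpha\colon\alpha<\omega_1^{M'}\rangle$ be the first, in the canonical well-order of $M_y$, continuous increasing chain of initial segments of $B$ which are countable in $M'$ and have union $B$. The map sending $y$ to its chain is definable, so it belongs to $M'$. A closure argument in $M'$ gives an ordinal $\alpha$ and a nonempty initial segment $I$ such that $I^y_\alpha=I$ for all $y\in I$. For this $\alpha$ there is only one such $I$, because any two nonempty initial segments intersect. So $I$ is definable.

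For $y\in I$, let $e_y$ be the first surjection from $\omega$ onto $I$ in the well-order of $M_y$. Let $z_y\in2^\omega$ be the natural code for the sequence $e_y$ together with the relation
\[\{(n,m,k)\colon e_{e_y(n)}(m)=e_y(k)\}.\]
If $y'\in I$, then this relation computes a function $\pi$ with $e_{y'}=e_y\circ\pi$, and hence $z_y$ computes $z_{y'}$. So all the reals $z_y$ for $y\in I$ have the same Turing degree, which is therefore definable. Its representative in $T$ belongs to $M$ and computes the elements of $I$. This contradicts $I\cap M=\emptyset$.
\end{proof}

\end{document}
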